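\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{--}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\red}{red}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}

\title[Detecting linear dependence with characters]
{Detecting linear dependence with characters: a short proof of Jossen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jossen proved that on a geometrically simple abelian variety over a number
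field, membership of a rational point in a subgroup of the Mordell--Weil group
can be tested modulo a set of primes of density $1$. We give a short proof, by
showing that every character of prime power order of the Mordell--Weil group
factors through reduction modulo a positive proportion of the primes.
\end{abstract}

\maketitle

\section*{Introduction}

An abelian variety $A$ over a number field $k$ comes with a reduction map
$$\red_\fp: A(k)\longrightarrow A(\kappa_\fp)$$
for each prime $\fp$ of good reduction, $\kappa_\fp$ being the residue field.
Suppose that a point $P\in A(k)$ lies outside a subgroup $X\subseteq A(k)$. The
problem of \emph{detecting linear dependence}, posed by Gajda in 2002, asks
whether this remains visible modulo infinitely many primes. For some powers of
elliptic curves it does not (\cite{JP10,BK11}). For geometrically simple $A$,
Jossen showed in \cite{Jos13} that $\red_\fp(P)\in\red_\fp(X)$ cannot hold on a
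set of primes of density $1$. The purpose of this note is to give a short proof
of his theorem, in the following slightly stronger form.

\begin{mainthm}
Let $A$ be an abelian variety over a number field $k$ which is simple over $k$.
If a point $P\in A(k)$ lies outside a subgroup $X$ of $A(k)$, then
$\red_\fp(P)\notin\red_\fp(X)$ for all $\fp$ in a set of primes of positive
natural density. In particular, if $\red_\fp(P)\in\red_\fp(X)$ holds on a set
of primes of natural density $1$, then $P\in X$.
\end{mainthm}

Here \emph{simple over $k$} means that $A$ is nonzero and that its only abelian
subvarieties defined over $k$ are $0$ and $A$. This is weaker than geometric
simplicity. The model for such statements is Schinzel's theorem on the
multiplicative group (\cite{Sch75}). For abelian varieties with commutative
endomorphism ring, Weston obtained the conclusion $P\in X+A(k)_{\rm tors}$
(\cite{Wes03}). Banaszak and Kraso\'n extended this, still up to torsion, to a
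class containing all geometrically simple abelian varieties (\cite{BK11}). Exact
results for special subgroups $X$ are found in \cite{Kow03,BGK05,GG09,Per10},
and \cite{Per19} is a survey. The only earlier proof of Jossen's theorem in full
that I know of is his own. It embeds the obstruction in a cohomology group of
the Tate module of a 1--motive, describes the Lie algebra of the image of Galois
on that module, compares it with a Lie algebra built from the Hodge realisation,
and concludes by a criterion for the cohomology group to be torsion free.

Our proof has the same external inputs, namely the theorems of Mordell--Weil,
Chebotarev, Faltings and Bogomolov, and needs none of these intermediate steps.
It goes as follows. The point $P$ is separated from $X$ by a character
$\chi:A(k)\to\IQ_\ell/\IZ_\ell$. The Kummer cocycles of rational points, taken as
functions on $\Gal(\overline k|k)$ rather than as cohomology classes, span a
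$\IZ_\ell$--module which is free even if $A(k)$ has torsion. On this module
$\chi$ lifts to a linear form $\lambda$ with values in $\IQ_\ell$. The lifts fill
an open set, so we may take $\lambda$ in general position. The Key Lemma says
that $\lambda(c)$ then depends only on the value of the cocycle $c$ at a single
Galois element $\sigma$. At primes with a Frobenius element close to $\sigma$,
the character $\chi$ therefore factors through reduction.

Several ingredients are borrowed. Our module of cocycles plays the part of
Jossen's Tate module. The idea of composing with a rational linear form, so as
to exploit that $\End(A)\otimes\IQ$ is a division algebra, is taken from
\cite[\S3]{Jos13}. A linear form separating $P$ from $X$ is also the starting
point of \cite[\S5]{BK11}. The first half of the proof of the Key Lemma is a
variant of the Kummer theory argument of Bashmakov and Ribet
(\cite{Bas72,Rib76}), and includes the computation known as Sah's Lemma.
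Frobenius elements approximating a homothety close to $1$ are a familiar tool,
see for example \cite[\S3]{BK11}. What shortens the proof is to fix the
character first and to use the freedom in lifting it, so that only one Galois
element has to be constructed.

\tableofcontents

%===============================================================================
\section{On cocycles and reduction maps}
%===============================================================================

This section fixes the notation and proves two standard facts about Kummer
cocycles. They hold for any abelian variety.

\begin{para}
Throughout, $A$ is a nonzero abelian variety over a number field $k\subseteq\IC$
and $\ell$ is a prime number. We set
$$\Gamma:=\Gal(\overline k|k),\qquad T:=\varprojlim A(\overline k)[\ell^i],
\qquad V:=T\otimes_{\IZ_\ell}\IQ_\ell .$$
The group $A(k)$ is finitely generated by the Mordell--Weil theorem. The dual of
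a vector space $W$ is written $W^\ast$.

A \emph{cocycle} is a continuous map $c:\Gamma\to V$ such that
$c(gh)=c(g)+gc(h)$ for all $g,h\in\Gamma$. Each $v\in V$ gives a cocycle
$\partial v:g\mapsto gv-v$, and $H^1(\Gamma,T)$ is the module of $T$--valued
cocycles modulo $\partial T$. Given $Q\in A(k)$, choose points
$Q_i\in A(\overline k)$ with $Q_0=Q$ and $\ell Q_{i+1}=Q_i$. Then
$$c_Q:g\longmapsto (gQ_i-Q_i)_{i\geq0}$$
is a $T$--valued cocycle, called a \emph{Kummer cocycle of $Q$}. Its class is
independent of the choices and additive in $Q$. This defines a
$\IZ_\ell$--linear map
$$\delta:A(k)\otimes\IZ_\ell\longrightarrow H^1(\Gamma,T).$$
\end{para}

\begin{lem}\label{Lem:Injective}
The map $\delta$ is injective.
\end{lem}

\begin{proof}
Let $x\in\ker\delta$ and $i\geq0$, and write $x=Q\otimes1+\ell^iy$ with
$Q\in A(k)$. Then $c_Q\equiv\partial v$ modulo $\ell^iT$ for some
$v=(v_j)_{j\geq0}\in T$. In other words $gQ_i-Q_i=gv_i-v_i$ for all $g$. So
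$Q_i-v_i$ is rational, and $Q=\ell^i(Q_i-v_i)$ lies in $\ell^iA(k)$. Thus $x$ is
divisible by every power of $\ell$ in a finitely generated $\IZ_\ell$--module,
and $x=0$.
\end{proof}

\begin{lem}\label{Lem:Reduction}
Let $\fp\nmid\ell$ be a prime of good reduction, and let $\sigma\in\Gamma$ fix a
place of $\overline k$ above $\fp$. Every $Q\in A(k)$ with $\red_\fp(Q)=0$ has a
Kummer cocycle which vanishes at $\sigma$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of the reduction map
$A(\overline k)\to A(\overline\kappa_\fp)$ at that place. It is stable under
$\sigma$ and contains $Q$. As $A(\overline k)$ is divisible and reduction is
bijective on $\ell$--torsion, multiplication by $\ell$ is bijective on $K$. So
there is a unique $Q_i\in K$ with $\ell^iQ_i=Q$. By uniqueness,
$\ell Q_{i+1}=Q_i$ and $\sigma Q_i=Q_i$.
\end{proof}

%===============================================================================
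\section{Linear forms and the action of Galois}
%===============================================================================

We show here that a sufficiently general linear form on a space of cocycles
factors through evaluation at one element of $\Gamma$.

\begin{para}\label{Par:Inputs}
We use two theorems about $V$, both valid for every abelian variety over a
number field.

\smallskip\noindent
{\bf Faltings} (\cite{Fal83}, S\"atze 3 and 4). \emph{The $\Gamma$--module $V$ is
semisimple, and the natural map $\End_k(A)\otimes\IQ_\ell\to\End_\Gamma(V)$ is
bijective.}

\smallskip\noindent
{\bf Bogomolov} (\cite{Bog80}, Corollaire 1). \emph{The image of $\Gamma$ in
$\GL(V)$ contains an open subgroup of the group of scalars $\IZ_\ell^\times$.}

\smallskip\noindent
By the latter we can fix an element $\gamma\in\Gamma$ which acts on $V$ as
multiplication by an integer $a>1$ with $a\equiv1 \bmod\ell$. We have
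$(\partial v)(\gamma)=(a-1)v$, so in particular $\partial$ is injective.
\end{para}

\begin{defn}
A linear form $\pi\in V^\ast$ is \emph{cyclic} if $\ker\pi$ contains no nonzero
$\Gamma$--stable subspace of $V$.
\end{defn}

\begin{lem}\label{Lem:Dense}
If $A$ is simple over $k$, then the cyclic forms are dense in $V^\ast$ for the
$\ell$--adic topology.
\end{lem}

\begin{proof}
Set $E:=\End_k(A)\otimes\IQ$. A form $\pi\in V^\ast$ is cyclic as soon as the map
\begin{equation}\label{Eq:Orbit}
E\otimes\IQ_\ell\longrightarrow V^\ast,\qquad e\longmapsto\pi\circ e
\end{equation}
is injective. Indeed, by Faltings's theorem a $\Gamma$--stable subspace is the
image of a projector $e\in E\otimes\IQ_\ell$, and it lies in $\ker\pi$ only if
$\pi\circ e=0$.

Now $V=V_0\otimes\IQ_\ell$ as an $E$--module, where $V_0:=H_1(A(\IC),\IQ)$. The
nonzero rational forms $\pi\in V_0^\ast$ are dense in $V^\ast$. As $A$ is simple,
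nonzero elements of $E$ are invertible, so for such a form the $\IQ$--linear map
$E\to V_0^\ast$, $e\mapsto\pi\circ e$ is injective. Tensoring with $\IQ_\ell$
shows that \eqref{Eq:Orbit} is injective.
\end{proof}

\begin{klem}\label{Lem:Key}
Let $N$ be a finite dimensional $\IQ_\ell$--vector space of cocycles containing
$\partial V$, and let $\lambda\in N^\ast$ be such that
$\pi:=\lambda\circ\partial$ is cyclic. There exist $\sigma\in\Gamma$ and
$t\in\IQ_\ell^\times$ such that
$$\pi(c(\sigma))=t\lambda(c)\qquad\mbox{for all }c\in N.$$
\end{klem}

\begin{proof}
Set $N_0:=\{c\in N\mid c(\gamma)=0\}$. Since $(\partial v)(\gamma)=(a-1)v$, we
have $N=\partial V\oplus N_0$. Let $H$ be the kernel of $\Gamma\to\GL(V)$. Every
cocycle $c$ is additive on $H$ and satisfies $c(ghg^{-1})=gc(h)$ for
$g\in\Gamma$ and $h\in H$. In particular we have a continuous homomorphism
$$\varphi:H\longrightarrow N_0^\ast,\qquad \varphi(h)(c):=\pi(c(h)).$$

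We first show that $\varphi(H)$ is open. Suppose that $c\in N_0$ is annihilated
by $\varphi(H)$. The span of $c(H)$ is then a $\Gamma$--stable subspace of
$\ker\pi$. So $c(H)=0$, and $c$ factors through $\Gamma/H$. In this quotient
$\gamma$ is central, whence
$$c(g)=c(g\gamma)=c(\gamma g)=a\,c(g)\qquad\mbox{for all }g\in\Gamma,$$
and $c=0$. This proves that $\varphi(H)$ spans $N_0^\ast$. Being a compact
subgroup, $\varphi(H)$ is also a $\IZ_\ell$--submodule, and so it is open.

The numbers $a^{\ell^n}-1$ are nonzero and tend to $0$ in $\IQ_\ell$. Taking
$t:=a^{\ell^n}-1$ with $n$ large, we can therefore find $h\in H$ with
$\varphi(h)=t\lambda|_{N_0}$. We set $\sigma:=h\gamma^{\ell^n}$ and check the
formula on both summands of $N$. A cocycle $c\in N_0$ vanishes on all powers of
$\gamma$, so $\pi(c(\sigma))=\pi(c(h))=t\lambda(c)$. For $c=\partial v$ we have
$c(\sigma)=tv$, so $\pi(c(\sigma))=t\pi(v)=t\lambda(c)$.
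\end{proof}

%===============================================================================
\section{Proof of the Main Theorem}
%===============================================================================

It remains to apply the Key Lemma to a well chosen lift of a character of
$A(k)$. We use Chebotarev's theorem in the following form
(\cite{Ser68}, Chapter I, \S2.2): for a finite Galois extension $k'|k$, the
unramified primes of $k$ whose Frobenius class is a given conjugacy class of
$\Gal(k'|k)$ have positive natural density.

\begin{prop}\label{Pro:Characters}
Suppose that $A$ is simple over $k$, and let $\chi:A(k)\to\IQ_\ell/\IZ_\ell$ be a
homomorphism. Then $\chi$ vanishes on $\ker(\red_\fp)$ for all $\fp$ in a set of
primes of positive natural density.
\end{prop}

\begin{proof}
Extend $\chi$ to a $\IZ_\ell$--linear map on $A(k)\otimes\IZ_\ell$. Let $\Lambda$
be the $\IZ_\ell$--module of those $T$--valued cocycles whose class lies in the
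image of $\delta$. By Lemma \ref{Lem:Injective} there is an exact sequence
$$0\longrightarrow T\xrightarrow{\ \partial\ }\Lambda\xrightarrow{\ q\ }
A(k)\otimes\IZ_\ell\longrightarrow0$$
in which $q$ sends every Kummer cocycle of $Q$ to $Q\otimes1$. Hence $\Lambda$ is
finitely generated. It consists of functions with values in $T$, so it is
torsion free, and therefore free. It is a lattice in the space of cocycles
$N:=\IQ_\ell\Lambda$, which contains $\partial V$.

Consider the forms $\lambda\in N^\ast$ which lift $\chi$, in the sense that
$\chi(q(c))=\lambda(c)+\IZ_\ell$ for all $c\in\Lambda$. This condition prescribes
the values of $\lambda$ on a basis of $\Lambda$ modulo $\IZ_\ell$, so the lifts
form a nonempty open subset of $N^\ast$. The linear map $N^\ast\to V^\ast$,
$\lambda\mapsto\lambda\circ\partial$ is surjective because $\partial$ is
injective, so it is an open map. By Lemma \ref{Lem:Dense} there is thus a lift
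$\lambda$ for which $\pi:=\lambda\circ\partial$ is cyclic. Take $\sigma$ and $t$
from the Key Lemma and set $\psi:=t^{-1}\pi$. Then
\begin{equation}\label{Eq:Character}
\chi(q(c))=\psi(c(\sigma))+\IZ_\ell\qquad\mbox{for all }c\in\Lambda.
\end{equation}

Keep $\psi$ fixed, and let $\Omega$ be the set of all $\sigma\in\Gamma$ satisfying
\eqref{Eq:Character}. We have just seen that $\Omega$ is nonempty. It is open,
because \eqref{Eq:Character} need only be checked on a basis of $\Lambda$ and
cocycles are continuous. So $\Omega$ contains a coset of an open normal subgroup
of $\Gamma$. By Chebotarev's theorem there is a set of primes $\fp$ of positive
natural density for each of which $\Omega$ contains a Frobenius element
$\sigma_\fp$ of a place above $\fp$. We discard the primes dividing $\ell$ and
those of bad reduction.

Let $\fp$ be one of the remaining primes, and let $Q\in\ker(\red_\fp)$. By Lemma
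\ref{Lem:Reduction}, some Kummer cocycle $c\in\Lambda$ of $Q$ vanishes at
$\sigma_\fp$. Equation \eqref{Eq:Character} for $c$ and $\sigma_\fp$ reads
$\chi(Q)=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The class of $P$ in the finitely generated group $A(k)/X$ is nonzero, so it stays
nonzero in some cyclic quotient of prime power order. Hence there are a prime
number $\ell$ and a homomorphism $\chi:A(k)\to\IQ_\ell/\IZ_\ell$ with $\chi(X)=0$
and $\chi(P)\neq0$. For every prime $\fp$ provided by Proposition
\ref{Pro:Characters}, the group $X+\ker(\red_\fp)$ is contained in $\ker\chi$. It
therefore does not contain $P$, which means that
$\red_\fp(P)\notin\red_\fp(X)$.
\end{proof}

\begin{rem}
Simplicity was used only in Lemma \ref{Lem:Dense}, and the conclusion of that
lemma holds as soon as \eqref{Eq:Orbit} is injective for a single $\pi$. Indeed,
some maximal minor of \eqref{Eq:Orbit} is then a nonzero polynomial in $\pi$,
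and such a polynomial is nonzero on a dense set.

Suppose for instance that $A$ is isogenous over $\overline k$ to
$\prod A_i^{n_i}$, where the $A_i$ are simple and pairwise non--isogenous with
endomorphism algebras $D_i$, and that
$$n_i\leq\dim_{D_i}H_1(A_i(\IC),\IQ)\qquad\mbox{for all }i.$$
For each $i$, choose $n_i$ linearly independent elements of the right
$D_i$--vector space $H_1(A_i(\IC),\IQ)^\ast$. They are the components of a
rational form $\pi$ on $V_0\cong\bigoplus H_1(A_i(\IC),\IQ)^{n_i}$ such that
$\pi\circ e\neq0$ for every nonzero $e\in\prod \mathrm M_{n_i}(D_i)$. This
algebra contains $E$, so \eqref{Eq:Orbit} is injective for $\pi$. The Main
Theorem therefore holds for all such $A$. The displayed inequality is the
condition of Banaszak and Kraso\'n, who obtain $P\in X+A(k)_{\rm tors}$ under it
(\cite[Theorem A]{BK11}). So the torsion term can be dropped there.
\end{rem}

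\begin{thebibliography}{BGK05}

\bibitem[BGK05]{BGK05}
G.~Banaszak, W.~Gajda and P.~Kraso\'n, \emph{Detecting linear dependence by
reduction maps}, J. Number Theory \textbf{115} (2005), 322--342.

\bibitem[BK11]{BK11}
G.~Banaszak and P.~Kraso\'n, \emph{On arithmetic in Mordell--Weil groups}, Acta
Arith. \textbf{150} (2011), 315--337. Numbering as in arXiv:0904.2848.

\bibitem[Bas72]{Bas72}
M.~I.~Bashmakov, \emph{The cohomology of abelian varieties over a number field},
Russian Math. Surveys \textbf{27} (1972), no.~6, 25--70.

\bibitem[Bog80]{Bog80}
F.~A.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations
$\ell$--adiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 701--703.

\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GG09]{GG09}
W.~Gajda and K.~G\'ornisiewicz, \emph{Linear dependence in Mordell--Weil groups},
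J. reine angew. Math. \textbf{630} (2009), 219--233.

\bibitem[Jos13]{Jos13}
P.~Jossen, \emph{Detecting linear dependence on an abelian variety via reduction
maps}, Comment. Math. Helv. \textbf{88} (2013), 323--352. Numbering as in the
preprint \emph{Detecting linear dependence on a simple abelian variety},
arXiv:1003.2109.

\bibitem[JP10]{JP10}
P.~Jossen and A.~Perucca, \emph{A counterexample to the local--global principle
of linear dependence for abelian varieties}, C. R. Math. Acad. Sci. Paris
\textbf{348} (2010), 9--10.

\bibitem[Kow03]{Kow03}
E.~Kowalski, \emph{Some local--global applications of Kummer theory},
Manuscripta Math. \textbf{111} (2003), 105--139.

\bibitem[Per10]{Per10}
A.~Perucca, \emph{On the problem of detecting linear dependence for products of
abelian varieties and tori}, Acta Arith. \textbf{142} (2010), 119--128.

\bibitem[Per19]{Per19}
A.~Perucca, \emph{The problem of detecting linear dependence}, Riv. Mat. Univ.
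Parma \textbf{10} (2019), 99--116.

\bibitem[Rib76]{Rib76}
K.~A.~Ribet, \emph{Dividing rational points on abelian varieties of CM--type},
Compositio Math. \textbf{33} (1976), 69--74.

\bibitem[Sch75]{Sch75}
A.~Schinzel, \emph{On power residues and exponential congruences}, Acta Arith.
\textbf{27} (1975), 397--420.

\bibitem[Ser68]{Ser68}
J.-P.~Serre, \emph{Abelian $\ell$--adic representations and elliptic curves},
Benjamin, New York, 1968.

\bibitem[Wes03]{Wes03}
T.~Weston, \emph{Kummer theory of abelian varieties and reductions of
Mordell--Weil groups}, Acta Arith. \textbf{110} (2003), 77--88.

\end{thebibliography}

\end{document}
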